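\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\newcommand{\tH}{\widetilde{\HH}}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\lra}{\longrightarrow}
\newcommand{\smsm}{\smallsetminus}

\begin{document}

\title[Betti numbers of multigraded modules]
{Betti numbers of multigraded modules:\\ a converse to the Taylor bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

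\begin{abstract}
Let $M$ be a finite $\mathbb Z^n$-graded module of projective dimension
$p$ over $\Bbbk[x_1,\dots,x_n]$, where $n$ is arbitrary. Its Betti numbers
satisfy $\beta_i\le\beta_{i-1}+\beta_{i+1}$, and the generalized Taylor
bound gives $\beta_j\le 4^{\beta_i}$ for $1\le i<j$. We prove that in
characteristic zero these inequalities characterize the possible sequences
$(\beta_1,\dots,\beta_p)$ up to a factor that depends only on $p$. More
precisely, there is a constant $C=C(p)$ such that all positive integers
$\rho_1,\dots,\rho_p$ with $\rho_i\ge C\log(2\rho_j)$ for $i<j$ are the
syzygy ranks of a multigraded module. Over an arbitrary field the same
holds with the logarithm raised to any fixed power greater than one. The
modules are built from high-dimensional expanders and error-correcting
codes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

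Which sequences of integers are the Betti numbers of a module? Over a
polynomial ring the syzygy theorem \cite{EvGr81} bounds them from below,
and the work of Bruns \cite{Br76} shows that this bound is sharp and that
the first Betti numbers place no upper bound on the later ones; see the
survey \cite{BoGr21}. Modules with a $\mathbb Z^n$-grading (multigraded
modules) are more rigid. Binomial lower bounds for them were proved in
\cite{Ch91}, \cite{Sa90}, and \cite{BrRo04}. In the other direction,
Charalambous and Tchernev \cite{ChTc03} extended Taylor's resolution
\cite{Ta66} from monomial ideals to multigraded presentations of uniform
rank. Using the resolution of \cite{Tc07}, Beecher \cite{Be07} then showed
that the ranks of their complex bound the Betti numbers of every
multigraded module. Applied to syzygy modules, this \emph{Taylor bound}
gives
\begin{equation}\label{E:taylor}
\beta_j\le 4^{\beta_i}\qquad\text{for } 1\le i<j .
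\end{equation}
The Taylor complex itself shows that $\beta_2$ can be exponential in
$\beta_1$. It says nothing about whether a resolution can stay small for
many steps and only then grow exponentially. High syzygy modules are very
special, so one might expect further restrictions.

In this paper we show that in characteristic zero, up to a constant
factor, there are none. Write $\rho_i$ for the rank of the $i$th
differential of the minimal resolution. Our main result,
Theorem~\ref{T:main}, states that for each $p$ there is a constant $C$ such
that all positive integers $\rho_1,\dots,\rho_p$ with
\[
\rho_i\ge C\log(2\rho_j)\qquad\text{for } 1\le i<j\le p
\]
are exactly the ranks of some multigraded module of projective dimension
$p$. It follows (Corollary~\ref{C:betti}) that \eqref{E:taylor} and the
elementary inequalities $\beta_i\le\beta_{i-1}+\beta_{i+1}$ describe the
sequences $(\beta_1,\dots,\beta_p)$ of multigraded modules up to a factor
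depending only on $p$. In particular, for each $k\ge2$ there are
multigraded modules with $\beta_0,\dots,\beta_{k-1}\le N$ and with
$\beta_k$ exponential in $N$. In positive characteristic we obtain slightly
less: the logarithm has to be raised to a fixed power $\theta>1$, which may
be taken as close to $1$ as one wishes.

A multigraded resolution amounts to a complex of vector spaces together
with a family of subcomplexes all of whose intersections are exact. To
produce a late exponential jump we need a small complex with exponentially
many subcomplexes, each carrying one cycle, such that every intersection of
two or more of them is exact. We index the subcomplexes by the words of a
linear code placed on a simplicial complex. Exactness then becomes a
vanishing statement for the cohomology of the supports of the code words.
Thus the core of the paper is the construction of codes of constant rate,
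on complexes of bounded degree, all of whose supports are highly acyclic.

Several of the tools are borrowed. The passage from complexes of vector
spaces to resolutions follows the frames of Peeva and Velasco
\cite{PeVe11}, and so does the device of killing homology in the top
multidegree. Replacing a cell by labelled copies is related to the
inflations of \cite{BjWaWe05}. Our codes are Tanner codes \cite{Ta81},
which have been studied on high-dimensional expanders for other purposes in
\cite{DDHR20} and \cite{DLZ23}. The expanders are those of Kaufman and
Oppenheim \cite{KaOp18}, and the vanishing argument is an adaptation of
Garland's method \cite{Ga73}.

Section~\ref{S:prelim} fixes notation and derives \eqref{E:taylor}. In
Section~\ref{S:coded} we introduce coded complexes and turn them into
resolutions. In Section~\ref{S:main} we state the main theorem and reduce
it to the existence of coded complexes of small weight. These are
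constructed in Section~\ref{S:zero} in characteristic zero, and in
Section~\ref{S:any} over an arbitrary field.

\section{Preliminaries}\label{S:prelim}

We fix a field $\Bbbk$. A \emph{multigraded module} is a finitely generated
$\mathbb Z^n$-graded module over $Q=\Bbbk[x_1,\dots,x_n]$ for some $n$. The
number $n$ is not fixed, and we form direct sums after extending scalars to
a common polynomial ring. A module is \emph{squarefree} if it has a free
resolution whose basis elements have multidegrees in $\{0,1\}^n$. A complex
is \emph{exact} if its homology vanishes in positive degrees. Logarithms
are to base $2$.

Let $\phi_i\colon F_i\lra F_{i-1}$ be the differentials of the minimal free
resolution of $M$. We set $\beta_i(M)=\rank F_i$, as well as
$\rho_0(M)=\rank M$ and $\rho_i(M)=\rank\phi_i$ for $i\ge1$. Thus
\[
\beta_i=\rho_i+\rho_{i+1}.
\]
The numbers $\rho_i$ are additive on direct sums. Since the minimal
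resolution is a direct summand of every multigraded free resolution of $M$,
the $i$th differential of any such resolution has rank at least
$\rho_i(M)$.

\begin{theorem}[{\cite[Main Theorem]{Be07}}]\label{T:beecher}
For every multigraded module and every $i\ge2$,
\[
\beta_i\le\binom{\beta_1}{\rho_1+i-1}\binom{\rho_1+i-3}{i-2}.
\]
\end{theorem}

\begin{corollary}\label{C:necessary}
The Betti numbers of a multigraded module satisfy
$\beta_i\le\beta_{i-1}+\beta_{i+1}$ for $i\ge1$, and
$\beta_j\le4^{\beta_i}$ for $1\le i<j$.
\end{corollary}

\begin{proof}
The first inequality holds because $\rho_i\le\beta_{i-1}$ and
$\rho_{i+1}\le\beta_{i+1}$. For the second we may assume that
$\beta_j\neq0$. Theorem~\ref{T:beecher}, applied to the cokernel of
$\phi_i$, gives
\[
\beta_j\le\binom{\beta_i}{\rho_i+j-i}\binom{\rho_i+j-i-2}{j-i-1}.
\]
Hence $\rho_i+j-i\le\beta_i$, and both factors are at most $2^{\beta_i}$.
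\end{proof}

We construct resolutions by homogenization. Let $E$ be a finite complex of
finite-dimensional $\Bbbk$-vector spaces with a chosen basis, and let
$E^1,\dots,E^n$ be subcomplexes spanned by subsets of this basis. For
$T\subseteq\{1,\dots,n\}$ put $E^T=\bigcap_{t\in T}E^t$, with
$E^\emptyset=E$. Give a basis element $g$ the multidegree $|g|\in\{0,1\}^n$
whose $t$th coordinate is $0$ exactly when $g\in E^t$. If $g'$ occurs in
$\partial g$, then $|g'|\le|g|$ coordinatewise. Multiplying the coefficient
of $g'$ in $\partial g$ by $x^{|g|-|g'|}$ therefore yields a complex $F$ of
free multigraded $Q$-modules, whose differentials have the same ranks as
those of $E$. Its component in multidegree $\alpha\in\mathbb N^n$ is
isomorphic to $E^T$, where $T=\{t\mid\alpha_t=0\}$. This proves the
following.

\begin{lemma}\label{L:homogenize}
If $E^T$ is exact for every $T$, then $F$ is a free resolution of a
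squarefree module of rank $\dim\HH_0(E)$. \qed
\end{lemma}

\section{Coded complexes}\label{S:coded}

Let $V$ be a finite set and let $\FF$ be a finite field, unrelated to
$\Bbbk$. A \emph{code} is a linear subspace $\CC\subseteq\FF^V$. For
$f\in\FF^V$ we write $\supp f=\{v\mid f(v)\ne0\}$. A \emph{support} of
$\CC$ is a nonempty set that is a union of sets $\supp f$ with $f\in\CC$.

\begin{definition}\label{D:coded}
A \emph{coded complex} of length $K\ge1$ consists of a code
$\CC\subseteq\FF^V$, a complex
\[
G=\quad 0\lra G_K\lra\cdots\lra G_0\lra0
\]
of finite-dimensional $\Bbbk$-vector spaces with a chosen basis, and a
\emph{label} $A(g)\subseteq V$ for each basis element $g$. We require that
$A(g')\subseteq A(g)$ whenever $g'$ occurs in $\partial g$. For
$S\subseteq V$ we write $G(S)$ for the subcomplex spanned by the basis
elements $g$ with $A(g)\cap S=\emptyset$. The coded complex is
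\emph{admissible} if
\begin{enumerate}
\item $\dim\HH_K(G)=1$, and $\HH_i(G)=0$ for $0<i<K$;
\item $G(S)$ is exact for every support $S$ of $\CC$.
\end{enumerate}
Its \emph{weight} is $w=\sum_g|\FF|^{|A(g)|}$.
\end{definition}

An admissible coded complex with small weight and a large code produces a
resolution that jumps in homological degree $K+1$.

\begin{proposition}\label{P:coded}
Suppose given an admissible coded complex of length $K$ and weight $w$, and
an integer $X$ with $1\le X\le|\CC|-w$. Then there is a squarefree module
$M$ of rank $0$ and projective dimension $K+2$ such that
\[
\rho_{K+2}(M)=X\qquad\text{and}\qquad
\rho_i(M)\le w\quad\text{for }1\le i\le K+1 .
\]
\end{proposition}

\begin{proof}
Let $\widehat G$ have as basis the pairs $(g,u)$, where $g$ is a basis
element of $G$ and $u\in\FF^{A(g)}$. If $\partial g=\sum a_{g'}g'$, set
\[
\partial(g,u)=\sum a_{g'}\,\bigl(g',u|_{A(g')}\bigr).
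\]
Restrictions compose, so $\widehat G$ is a complex. Its total dimension is
$w$. For $f\in\CC$ the elements $(g,f|_{A(g)})$ span a subcomplex $G^f$
isomorphic to $G$. Let $z_f$ be a nonzero cycle of $G^f$ in degree $K$.

Suppose that $\mathcal D\subseteq\CC$ has at least two elements. Then
$S=\bigcup_{f,f'\in\mathcal D}\supp(f-f')$ is a support, and the members of
$\mathcal D$ all agree on $A(g)$ precisely when $A(g)\cap S=\emptyset$.
Therefore
\begin{equation}\label{E:meet}
\bigcap_{f\in\mathcal D}G^f\cong G(S),
\end{equation}
and this complex is exact.

List the elements of $\CC$ as $f_1,f_2,\dots$, and consider the space of
linear relations among $z_{f_1},\dots,z_{f_n}$. Its dimension is $0$ for
$n=1$, grows by at most one with each step, and is at least $|\CC|-w$ for
$n=|\CC|$. Fix $n$ for which it equals $X$.

We enlarge $\widehat G$ in three steps. First, adjoin elements
$y_1,\dots,y_n$ in degree $K+1$, with $\partial y_t=z_{f_t}$. Next, adjoin
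$X$ elements in degree $K+2$ that map to a basis of the cycles in the span
of the $y_t$. The resulting complex has no homology above degree $K$.
Finally, for $0\le i\le K$, adjoin elements in degree $i+1$ that map to
representatives of a basis of its $i$th homology. This last step creates no
new cycles. So we obtain a complex $E$ with zero homology, whose cycles in
each degree $i\le K$ lie in $\widehat G_i$. In particular its differentials
$\partial_1,\dots,\partial_{K+1}$ have rank at most $w$.

Put $E^t=G^{f_t}\oplus\Bbbk y_t$. This subcomplex is exact by condition (1)
of Definition~\ref{D:coded}. If $|T|\ge2$, then
$E^T=\bigcap_{t\in T}G^{f_t}$ is exact by \eqref{E:meet}. By
Lemma~\ref{L:homogenize}, the homogenization $F$ of $E$ resolves a
squarefree module $M$ of rank $0$, and $\rho_i(M)\le w$ for $1\le i\le K+1$.

The basis elements of $F_{K+2}$ have multidegree $(1,\dots,1)$. Their
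boundaries involve only the elements $y_t$, and the $t$th coordinate of
$|y_t|$ is $0$. Hence the last differential of $F\otimes_Q\Bbbk$ vanishes,
and $\Tor^Q_{K+2}(M,\Bbbk)$ has dimension $X$. As $F$ has length $K+2$, the
projective dimension of $M$ is $K+2$ and $\rho_{K+2}(M)=X$.
\end{proof}

\begin{example}\label{Ex:cube}
Let $V=\{1,\dots,N\}$ with $N\ge2$, and let $\CC=\FF_2^V$. Let $G_1$ have
basis $g_1,\dots,g_N$ with $A(g_v)=\{v\}$, and let $G_0$ be its quotient by
the span of $g_1+\dots+g_N$, with empty labels. This coded complex of
length $1$ is admissible. If we run the construction above with all $2^N$
code words, the cycles $z_f$ span the kernel of the surjection
$\widehat G_1\lra\widehat G_0$, so the third step adds nothing. The result
is a resolution
\[
0\lra Q^{2^N-N-1}\lra Q^{2^N}\lra Q^{2N}\lra Q^{N-1}
\]
in $2^N$ variables. It is minimal, since from right to left the basis
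elements have total degrees $0$, $2^{N-1}$, $2^N-1$, and $2^N$.
\end{example}

For larger $K$ our coded complexes come from topology. Call a finite cell
complex \emph{acyclic below $K$} if it is nonempty and its reduced homology
with coefficients in $\Bbbk$ vanishes in all degrees less than $K$.

\begin{lemma}\label{L:simplicial}
Let $\CC\subseteq\FF^V$ be a code and let $Y$ be a simplicial complex of
dimension $K$. Suppose that each nonempty face $\sigma$ has a nonempty
label $A(\sigma)\subseteq V$, with $A(\sigma')\subseteq A(\sigma)$ for
$\sigma\subseteq\sigma'$. For $S\subseteq V$ let $Y_S$ be the subcomplex
whose nonempty faces are those with $A(\sigma)\cap S\ne\emptyset$. If $Y_S$
is acyclic below $K$ for $S=V$ and for every support $S$, then the cochain
complex $G_i=C^{K-i}(Y;\Bbbk)$ is an admissible coded complex.
\end{lemma}

\begin{proof}
Condition (1) holds because $Y=Y_V$. The complex $G(S)$ is the relative
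cochain complex of the pair $(Y,Y_S)$. For $0\le q<K$ the outer terms of
the exact sequence
\[
\tH^{q-1}(Y_S)\lra\HH^q(Y,Y_S)\lra\tH^q(Y)
\]
vanish. Hence $\HH_i(G(S))=0$ for $1\le i\le K$.
\end{proof}

\section{The Betti numbers of a multigraded module}\label{S:main}

Throughout this section $\theta$ is a fixed real number. If $\Bbbk$ has
characteristic zero we take $\theta=1$. Otherwise $\theta>1$ is arbitrary.
All constants may depend on $\theta$. We can now state our main result.

\begin{theorem}\label{T:main}
For each $p\ge1$ there is a constant $C$ with the following property. Let
$\rho_0\ge0$ and $\rho_1,\dots,\rho_p\ge1$ be integers such that
\[
\rho_i\ge C\bigl(\log(2\rho_j)\bigr)^\theta
\qquad\text{for }1\le i<j\le p .
\]
Then there is a squarefree multigraded module $M$ of projective dimension
$p$ with $\rho_i(M)=\rho_i$ for $0\le i\le p$.
\end{theorem}

The proof rests on the next proposition, which we establish in
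Sections~\ref{S:zero} and~\ref{S:any}.

\begin{proposition}\label{P:exists}
For each $K\ge1$ there is a constant $c$ such that for every real
$\ell\ge1$ there is an admissible coded complex of length $K$ with
$|\CC|\ge2^\ell$ and weight at most $c\,\ell^{\theta}$.
\end{proposition}

\begin{lemma}\label{L:jump}
For each $j\ge1$ there is a constant $c_j\ge1$ such that for every integer
$X\ge1$ there is a squarefree module $M$ of rank $0$ and projective
dimension $j$, with $\rho_j(M)=X$ and
$\rho_i(M)\le c_j(\log(2X))^\theta$ for $i<j$.
\end{lemma}

\begin{proof}
For $j=1$ take $(Q/(x_1))^X$. For $j=2$ take $Q/I$, where $I$ is generated
by the products of all but one of $X+1$ variables; its Betti numbers are
$1,X+1,X$. For $j\ge3$ let $c$ be the constant of
Proposition~\ref{P:exists} for $K=j-2$. Choose $\ell_0\ge1$ such that
$c\,\ell^\theta\le2^{\ell-1}$ for all $\ell\ge\ell_0$, and put
$\ell=\ell_0\log(2X)$. The resulting coded complex satisfies
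$|\CC|-w\ge2^{\ell-1}\ge X$, so Proposition~\ref{P:coded} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $C=p\max(c_1,\dots,c_p)$. We choose modules $M_p,\dots,M_1$ in this
order, taking for $M_j$ the module of Lemma~\ref{L:jump} with
\[
X=X_j=\rho_j-\sum_{l>j}\rho_j(M_l).
\]
This is possible because $1\le X_j\le\rho_j$. Indeed, by descending
induction, each term of the sum is at most
$c_l(\log(2\rho_l))^\theta\le\rho_j/p$, and there are fewer than $p$ terms.
Since $\rho_j(M_l)=0$ for $l<j$, the module
$Q^{\rho_0}\oplus M_1\oplus\dots\oplus M_p$ has the required ranks.
\end{proof}

In characteristic zero the next statement is a converse to
Corollary~\ref{C:necessary}, with the very same inequalities.

\begin{corollary}\label{C:betti}
For each $p\ge1$ there is an integer $t\ge1$ with the following property.
Let $b_1,\dots,b_p$ be positive integers, put $b_{p+1}=0$, and suppose that
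\[
b_i\le b_{i-1}+b_{i+1}\quad(2\le i\le p),\qquad
b_j\le4^{\,b_i^{1/\theta}}\quad(1\le i<j\le p).
\]
Then there is a multigraded module $M$ of projective dimension $p$ with
\[
t\,b_i\le\beta_i(M)\le2t\,b_i\qquad\text{for }1\le i\le p .
\]
\end{corollary}

\begin{proof}
Put $a_1=b_1$ and $a_i=\min(b_{i-1},b_i)$ for $2\le i\le p+1$. The first
set of inequalities gives $b_i\le a_i+a_{i+1}\le2b_i$ for $1\le i\le p$.
Choose $t$ with $t\ge C(3+\log t)^\theta$ and put $\rho_i=ta_i$. Let
$1\le i<j\le p$. Since $a_i=b_l$ for some $1\le l<j$, we have
$\log a_j\le\log b_j\le2a_i^{1/\theta}$. Therefore
\[
C\bigl(\log(2\rho_j)\bigr)^\theta\le C(3+\log t)^\theta a_i\le\rho_i .
\]
Theorem~\ref{T:main} gives a module with $\beta_i=t(a_i+a_{i+1})$ for
$1\le i\le p$.
\end{proof}

\begin{remark}
(a) Let $k\ge2$. In characteristic zero, Lemma~\ref{L:jump} with $j=k+1$
gives modules with $\beta_k\ge X$ and $\beta_i\le2c_{k+1}\log(2X)$ for all
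$i<k$. So the exponential growth allowed by \eqref{E:taylor} occurs in
every homological degree $k\ge2$.

(b) Corollary~\ref{C:betti} does not prescribe $\beta_0$, and a small value
of $\beta_0$ does impose further restrictions. For instance, if $\beta_0=1$
then Taylor's resolution gives $\beta_j\le\binom{\beta_1}{j}$. Our results
also make no claim for a fixed number of variables, or for Cohen--Macaulay
modules.
\end{remark}

\section{The proof of Proposition \ref{P:exists} in characteristic zero}
\label{S:zero}

Let $Z$ be a finite simplicial complex all of whose facets have $D$
vertices. Write $\mu(\tau)$ for the number of facets containing the face
$\tau$, and abbreviate $\tau\cup\{v\}$ to $\tau v$. For $|\tau|<D$ the
formula
\[
\pi_\tau(v)=\frac{\mu(\tau v)}{(D-|\tau|)\,\mu(\tau)}
\]
defines a probability distribution on the vertices of the link of $\tau$.
For $|\tau|\le D-2$ consider the operator
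\[
(P_\tau h)(v)=\sum_{v'}\pi_{\tau v}(v')\,h(v')
\]
on real functions on these vertices. It fixes the constants and is
self-adjoint for the inner product given by $\pi_\tau$. We use the
following theorem of Kaufman and Oppenheim \cite{KaOp18}; a self-contained
proof is given in \cite{HaSa19}.

\begin{theorem}\label{T:KO}
Let $D\ge3$ and $\lambda>0$. There are a constant $\Delta$ and a sequence
of simplicial complexes, all of whose facets have $D$ vertices, such that:
\begin{enumerate}
\item every vertex lies in at most $\Delta$ facets;
\item the numbers $N_1,N_2,\dots$ of facets tend to infinity, and
      $N_{s+1}\le\Delta N_s$;
\item for every face $\tau$ with $|\tau|\le D-2$, including the empty face,
      the eigenvalues of $P_\tau$ on functions of mean zero are at most
      $\lambda$.
\end{enumerate}
\end{theorem}

Property (2) holds because the facets of these complexes are indexed by the
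groups $\mathrm{SL}_D(\FF_r[t]/(t^s))$, for a fixed prime $r$ and all large
$s$.

Given $K$, put $\eta=1/(4K+4)$. Choose an integer $m>K+1$ so large that
\begin{equation}\label{E:m}
\delta=\frac1{2m^{K+1}}\qquad\text{satisfies}\qquad
(\delta/2)^{1/(m-K-1)}\ge1-\eta .
\end{equation}
Put $\lambda=\delta/(2m^2)$, so that $\lambda\le\eta$, and fix an integer
$D\ge m+1/\lambda$. All these numbers depend only on $K$. Given
$\ell\ge1$, let $Z$ be the first complex of Theorem~\ref{T:KO} with
$N\ge2\ell$ facets. Then $N\le\max(N_1,2\Delta\ell)$.

For a function $h$ on the vertices of the link of $\tau$, sum the square of
$\sum_{v\in\Phi\smsm\tau}h(v)$ over the facets $\Phi\supseteq\tau$. This
gives
\[
\langle h,h\rangle+(D-|\tau|-1)\langle P_\tau h,h\rangle\ge0 .
\]
Hence for $|\tau|<m$ all eigenvalues of $P_\tau$ are at least $-\lambda$,
and $P_\tau$ has norm at most $\lambda$ on functions of mean zero. This way
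of obtaining a two-sided bound is taken from \cite{DiKa17}. It yields the
following sampling estimate.

\begin{lemma}\label{L:sampling}
Let $\tau$ be a face, let $U$ be a set of vertices of its link, and put
$u=\pi_\tau(U)$. Let $1\le r\le m-|\tau|$. Choose uniformly a facet
$\Phi\supseteq\tau$ and then an $r$-element subset of $\Phi\smsm\tau$. This
subset lies in $U$ with probability at most $u^r+r^2\lambda u$.
\end{lemma}

\begin{proof}
Order the subset at random as $v_1,\dots,v_r$, and put
$\tau_i=\tau\cup\{v_1,\dots,v_i\}$. Given $v_1,\dots,v_i$, the vertex
$v_{i+1}$ has distribution $\pi_{\tau_i}$. Put $u_i=\pi_{\tau_i}(U)$ for
$0\le i<r$. Then $u_0=u$ and $u_{i+1}=(P_{\tau_i}\mathbf 1_U)(v_{i+1})$.
Conditionally on $v_1,\dots,v_i$, the variable $u_{i+1}$ therefore has mean
$u_i$ and variance at most $\lambda^2u_i$. So the $u_i$ form a martingale,
and $\mathbb E(u_i-u)^2\le i\lambda^2u$.

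Let $p_i$ be the probability that $v_1,\dots,v_i\in U$. Then
$p_i\le p_1=u$, and for $1\le i<r$ the Cauchy--Schwarz inequality gives
\[
p_{i+1}=\mathbb E\bigl(\mathbf 1_{\{v_1,\dots,v_i\in U\}}\,u_i\bigr)
\le up_i+\sqrt{p_i}\,\sqrt{i\lambda^2u}\le up_i+r\lambda u .
\]
The lemma follows by induction on $i$.
\end{proof}

We now define the coded complex. Let $Y$ be the $K$-skeleton of $Z$, and
put
\[
V=\{(\Phi,\sigma)\mid\Phi\text{ a facet of }Z,\ \sigma\subseteq\Phi,\
|\sigma|=m\},\qquad
A(\tau)=\{(\Phi,\sigma)\in V\mid\tau\subseteq\sigma\}
\]
for $\tau\in Y$. For nonempty $\tau$ we have
$1\le|A(\tau)|\le\Delta'$, where $\Delta'=\Delta\binom Dm$. Fix a finite
field $\FF$ with at least $\Delta'$ elements. For each nonempty $\tau\in Y$
choose an injection $a_\tau\colon A(\tau)\lra\FF$. Let $\CC$ consist of the
functions $f\in\FF^V$ that satisfy, for all such $\tau$,
\[
\sum_{e\in A(\tau)}f(e)\,a_\tau(e)^i=0\qquad
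\text{for }0\le i<\lfloor\delta|A(\tau)|\rfloor .
\]
Each element of $V$ lies in at most $m^{K+1}$ of these sets $A(\tau)$, so
there are at most $\delta m^{K+1}|V|=|V|/2$ equations. Hence
\[
|\CC|\ge2^{|V|/2}\ge2^{N/2}\ge2^\ell .
\]
The weight of the cochain complex of $Y$ is at most $2^DN|\FF|^{\Delta'}$,
which is at most $c\,\ell$ for a constant $c$ depending only on $K$. By
Lemma~\ref{L:simplicial}, it remains to prove that $Y_S$ is acyclic below
$K$.

For the rest of this section, $S$ is either $V$ or a support of $\CC$. By
the Vandermonde determinant, a code word that is nonzero somewhere on
$A(\tau)$ is nonzero at more than $\delta|A(\tau)|$ of its elements. Thus
\begin{equation}\label{E:tanner}
|S\cap A(\tau)|\ge\delta|A(\tau)|\qquad
\text{for every nonempty }\tau\in Y_S .
\end{equation}
The proportion $\delta$ is small, as it has to be for $\CC$ to be large.
The point of taking $m$ much larger than $K$ is that \eqref{E:tanner}
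nevertheless forces $Y_S$ to contain almost all of the vertices of each
link.

\begin{lemma}\label{L:dense}
Let $\tau\in Y_S$ be a face, possibly empty, with $|\tau|\le K$. Then the
set $U_\tau=\{v\notin\tau\mid\tau v\in Y_S\}$ satisfies
$\pi_\tau(U_\tau)\ge1-\eta$.
\end{lemma}

\begin{proof}
Put $u=\pi_\tau(U_\tau)$ and $s=|S\cap A(\tau)|/|A(\tau)|$. If
$(\Phi,\sigma)\in S\cap A(\tau)$, then $\sigma\smsm\tau\subseteq U_\tau$.
Such a pair exists, so $u>0$. Moreover, Lemma~\ref{L:sampling} with
$r=m-|\tau|$ gives
\[
s\le u^{m-K}+m^2\lambda u=u^{m-K}+\delta u/2 .
\]
On the other hand, choose $(\Phi,\sigma)\in A(\tau)$ and then
$v\in\sigma\smsm\tau$ uniformly. The vertex $v$ has distribution
$\pi_\tau$, and given $v$ the pair is uniform in $A(\tau v)$. By
\eqref{E:tanner} we get $s\ge\delta u$. Hence $u^{m-K-1}\ge\delta/2$, and
the lemma follows from \eqref{E:m}.
\end{proof}

\begin{lemma}\label{L:garland}
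If $\Bbbk$ has characteristic zero, then $Y_S$ is acyclic below $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:dense} the complex $Y_S$ has a vertex. It suffices to show
that $\tH^q(Y_S;\mathbb R)=0$ for $0\le q<K$. Give the alternating
$q$-cochains of $Y_S$ the norm
$\|\psi\|^2=\sum_\sigma\mu(\sigma)\psi(\sigma)^2$. Let $\psi$ be a cocycle
that is orthogonal to all coboundaries of the augmented cochain complex. We
have to prove that $\psi=0$.

For each $\tau\in Y_S$ with $|\tau|=q$, fix an ordering of $\tau$ and
define a function on the vertices of the link of $\tau$ in $Z$ by
$\psi_\tau(v)=\psi(\tau,v)$ for $v\in U_\tau$, and $\psi_\tau(v)=0$
otherwise. Since $\psi$ is orthogonal to the coboundary of the indicator
function of $\tau$, the function $\psi_\tau$ has mean zero for $\pi_\tau$.
Put
\[
n_\tau=\sum_v\mu(\tau v)\,\psi_\tau(v)^2,\qquad\text{so that}\qquad
\sum_\tau n_\tau=(q+1)\|\psi\|^2 .
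\]
For a face $\xi\in Y_S$ with $q+2$ vertices, expanding the square gives
\[
0=(d\psi)(\xi)^2=\sum_{\sigma\subset\xi,\ |\sigma|=q+1}\psi(\sigma)^2
-\sum_{(v,v')}\psi_\tau(v)\,\psi_\tau(v'),
\]
where $(v,v')$ runs over the ordered pairs of distinct vertices of $\xi$,
and $\tau=\xi\smsm\{v,v'\}$. We multiply by $\mu(\xi)$ and sum over all
such $\xi$. Put $b=D-q-1$. By Lemma~\ref{L:dense}, the first sum
contributes
\[
\sum_\sigma b\,\mu(\sigma)\,\pi_\sigma(U_\sigma)\,\psi(\sigma)^2
\ \ge\ b(1-\eta)\|\psi\|^2 .
\]
To estimate the second, fix $\tau$. Summing over all pairs with
$\tau vv'\in Z$ gives
\[
\sum_{(v,v')}\mu(\tau vv')\,\psi_\tau(v)\,\psi_\tau(v')
=b\sum_v\mu(\tau v)\,\psi_\tau(v)\,(P_\tau\psi_\tau)(v)
\le b\lambda n_\tau .
\]
From this we have to remove the terms with $\tau vv'\notin Y_S$. By the
inequality $2|xy|\le x^2+y^2$ and by Lemma~\ref{L:dense}, applied to the
faces $\tau v$, their sum has absolute value at most
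\[
\sum_{v\in U_\tau}\psi_\tau(v)^2\sum_{v'\notin U_{\tau v}}\mu(\tau vv')
\le b\eta n_\tau .
\]
Altogether,
\[
0\ge b\bigl(1-\eta-(q+1)(\lambda+\eta)\bigr)\|\psi\|^2 .
\]
Since $\eta+(q+1)(\lambda+\eta)\le(2K+1)\eta<1$, we conclude that
$\psi=0$.
\end{proof}

This completes the proof of Proposition~\ref{P:exists}, and hence of
Theorem~\ref{T:main}, in characteristic zero.

\section{Arbitrary characteristic}\label{S:any}

Garland's method gives no information about torsion. In this section we
replace the expanders by grids and the Tanner codes by tensor products of
Reed--Solomon codes, and prove Proposition~\ref{P:exists} over any field
$\Bbbk$ for any $\theta>1$.

Fix $K$. Let $e$ be a power of $2$ with $2^Ke<e^\theta$, and let $\FF$ be
the field with $2^Ke$ elements. A \emph{subcube} of $\FF^D$ is a subset
obtained by fixing the values of some of the coordinates, and its dimension
is the number of remaining coordinates. A \emph{line} is a subcube of
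dimension one. Call $S\subseteq\FF^D$ \emph{dense} if every line that meets
$S$ has fewer than $e$ points outside $S$.

A \emph{box} is a product $B=B_1\times\dots\times B_D$ of nonempty subsets
of $\FF$. We regard it as a product of simplices, of dimension
$\sum(|B_i|-1)$. The boxes contained in $S$ form a regular cell complex
$P(S)$.

\begin{lemma}\label{L:boxes}
If $S\subseteq\FF^D$ is nonempty and dense, then $P(S)$ is acyclic below
$K$.
\end{lemma}

\begin{proof}
We use induction on $D$, the case $D=0$ being trivial. The projection $S'$
of $S$ to the first $D-1$ coordinates is dense, because a line that meets
$S'$ is the bijective image of a line that meets $S$. For a box
$B'\subseteq S'$ put
\[
T(B')=\{a\in\FF\mid B'\times\{a\}\subseteq S\}.
\]
If $\dim B'\le K$, then $B'$ has at most $2^K$ points, and each of them
excludes fewer than $e$ values of $a$. Hence $T(B')$ is nonempty.

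Let $P'\subseteq P(S)$ consist of the boxes $B'\times B_D$ with
$\dim B'\le K$. It contains the $K$-skeleton of $P(S)$. Projection gives a
chain map from $P'$ to the $K$-skeleton of $P(S')$, which sends
$B'\times B_D$ to $B'$ if $|B_D|=1$ and to zero otherwise. Filter both
sides by $\dim B'$. On the graded pieces this map is a direct sum of
shifted augmentations of the chain complexes of the simplices on the sets
$T(B')$. It is therefore a quasi-isomorphism. So $P(S)$ and $P(S')$ have
the same homology in degrees less than $K$.
\end{proof}

Now let $D\ge K$ and $V=\FF^D$. Let $\CC$ be the space of polynomial
functions of degree less than $e$ in each variable; it has dimension $e^D$.
A word of $\CC$ that does not vanish identically on a line has fewer than
$e$ zeros on it. Hence every support of $\CC$ is dense, and so is $V$. Let
$Y$ be the order complex of the poset of subcubes of dimension at most $K$,
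and label a chain of subcubes by its smallest member. Then $Y$ has
dimension $K$, and $Y_S$ is the order complex of those subcubes in the
poset that meet $S$.

\begin{lemma}\label{L:subcubes}
If $S\subseteq\FF^D$ is nonempty and dense, then $Y_S$ is acyclic below
$K$.
\end{lemma}

\begin{proof}
Let $\Lambda$ run over the subcubes of dimension $K$ that meet $S$. The
complex $Y_S$ is covered by the order complexes of the subcubes of
$\Lambda$ that meet $S$. The $K$-skeleton of $P(S)$ is covered by the
$K$-skeleta of the complexes $P(S\cap\Lambda)$.

Let $\Lambda_0$ be the intersection of a nonempty family of these subcubes.
If $\Lambda_0\cap S=\emptyset$, then the corresponding intersections in
both covers are empty. Otherwise the first is a cone with apex $\Lambda_0$,
and the second is the $K$-skeleton of $P(S\cap\Lambda_0)$. The latter is
acyclic below $K$ by Lemma~\ref{L:boxes}, since $S\cap\Lambda_0$ is dense
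in the subcube $\Lambda_0$. Thus the two covers have the same nerve, and
all their nonempty intersections are acyclic below $K$. By the
Mayer--Vietoris spectral sequence, both $Y_S$ and $P(S)$ have the homology
of this nerve in degrees less than $K$. Now apply Lemma~\ref{L:boxes} to
$S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:exists} for $\theta>1$]
By Lemmas~\ref{L:simplicial} and~\ref{L:subcubes}, the cochain complex of
$Y$ is an admissible coded complex of length $K$. A maximal chain of $Y$ is
determined by a point and a sequence of $K$ coordinates. So $Y$ has at most
$2^{K+1}D^K|\FF|^D$ faces, and each label has at most $|\FF|^K$ elements.
Since $|\FF|<e^\theta$, the weight is at most $c'e^{\theta D}$ for a
constant $c'$ independent of $D$. Given $\ell\ge1$, take the least $D\ge K$
with $e^D\ge\ell$. Then $|\CC|\ge2^\ell$ and $e^D\le e^K\ell$, so the
weight is at most $c'e^{\theta K}\ell^\theta$.
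\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{T:main} holds with $\theta=1$ in
positive characteristic. The characteristic enters Section~\ref{S:zero}
only through Lemma~\ref{L:garland}. It would therefore suffice to have
complexes as in Theorem~\ref{T:KO} for which the subcomplexes $Y_S$ are
acyclic below $K$ over the given field.
\end{remark}

\begin{thebibliography}{DDHR20}

\bibitem[Be07]{Be07}
A.~Beecher, \emph{Upper bounds for Betti numbers of multigraded modules},
J. Algebra \textbf{316} (2007); arXiv:math/0611407.

\bibitem[BWW05]{BjWaWe05}
A.~Bj\"orner, M.~Wachs, and V.~Welker, \emph{Poset fiber theorems},
Trans. Amer. Math. Soc. \textbf{357} (2005), 1877--1899.

\bibitem[BG21]{BoGr21}
A.~Boocher and E.~Grifo, \emph{Lower bounds on Betti numbers},
arXiv:2108.05871.

\bibitem[BR04]{BrRo04}
M.~Brun and T.~R\"omer, \emph{Betti numbers of $\mathbb Z^n$-graded
modules}, Comm. Algebra \textbf{32} (2004), 4589--4599.

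\bibitem[Br76]{Br76}
W.~Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung
eines von drei Elementen erzeugten Ideals}, J. Algebra \textbf{39} (1976),
429--439.

\bibitem[Ch91]{Ch91}
H.~Charalambous, \emph{Betti numbers of multigraded modules},
J. Algebra \textbf{137} (1991), 491--500.

\bibitem[CT03]{ChTc03}
H.~Charalambous and A.~Tchernev, \emph{Free resolutions for multigraded
modules: a generalization of Taylor's construction}, Math. Res. Lett.
\textbf{10} (2003), 535--550.

\bibitem[DDHR20]{DDHR20}
Y.~Dikstein, I.~Dinur, P.~Harsha, and N.~Ron-Zewi, \emph{Locally testable
codes via high-dimensional expanders}, arXiv:2005.01045.

\bibitem[DK17]{DiKa17}
I.~Dinur and T.~Kaufman, \emph{High dimensional expanders imply agreement
expanders}, Proc. 58th IEEE Symposium on Foundations of Computer Science,
2017.

\bibitem[DLZ23]{DLZ23}
I.~Dinur, S.~Liu, and R.~Y.~Zhang, \emph{New codes on high dimensional
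expanders}, arXiv:2308.15563.

\bibitem[EG81]{EvGr81}
E.~G.~Evans and P.~Griffith, \emph{The syzygy problem}, Ann. of Math. (2)
\textbf{114} (1981), 323--333.

\bibitem[Ga73]{Ga73}
H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete
subgroups of $p$-adic groups}, Ann. of Math. (2) \textbf{97} (1973),
375--423.

\bibitem[HS19]{HaSa19}
P.~Harsha and R.~Saptharishi, \emph{A note on the elementary construction
of high-dimensional expanders of Kaufman and Oppenheim}, arXiv:1912.11225.

\bibitem[KO18]{KaOp18}
T.~Kaufman and I.~Oppenheim, \emph{Construction of new local spectral high
dimensional expanders}, Proc. 50th ACM Symposium on Theory of Computing,
2018.

\bibitem[PV11]{PeVe11}
I.~Peeva and M.~Velasco, \emph{Frames and degenerations of monomial
resolutions}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2029--2046.

\bibitem[Sa90]{Sa90}
L.~Santoni, \emph{Horrocks' question for monomially graded modules},
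Pacific J. Math. \textbf{141} (1990), 105--124.

\bibitem[Tan81]{Ta81}
R.~M.~Tanner, \emph{A recursive approach to low complexity codes},
IEEE Trans. Inform. Theory \textbf{27} (1981), 533--547.

\bibitem[Tay66]{Ta66}
D.~Taylor, \emph{Ideals generated by monomials in an $R$-sequence},
Ph.D. thesis, University of Chicago, 1966.

\bibitem[Tc07]{Tc07}
A.~Tchernev, \emph{Representations of matroids and free resolutions for
multigraded modules}, Adv. Math. \textbf{208} (2007), 75--134.

\end{thebibliography}

\end{document}
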